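% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\hsize=5.2in
\vsize=6.7in

\topmatter
\title A SHORT PROOF OF THE UNIQUENESS \\
OF TORSION FREE HT CORES
\endtitle
\rightheadtext{Uniqueness of torsion free HT cores}

\abstract We give a short proof of Popa's theorem that any two torsion
free HT cores of a II$_1$ factor $M$ are unitarily conjugate. An estimate
on the single vector $\hat 1\in L^2(M)$ produces a bimodule between the
cores with finite left and right dimensions. After the larger dimension
is cut down to $1$, the bimodule is generated by the conjugating unitary
itself.
\endabstract
\endtopmatter

\document

Consider an inclusion $N\subset M$ of II$_1$ factors, with trace $\tau$,
and write $\langle M,N\rangle$ for the commutant of the right action of
$N$ on $L^2(M)$. Let $CP(M)$ be the set of normal completely positive maps
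$\phi:M\to M$ with $\phi(1)\leq 1$ and $\tau\circ\phi\leq\tau$. Each of
them induces a contraction $T_\phi:\hat x\mapsto\widehat{\phi(x)}$ of
$L^2(M)$. Following Popa (Sections 2 and 4 in [P1]), $M$ has
{\it property} H {\it relative to} $N$ if there is a net of $N$-bimodular
maps $\phi_i\in CP(M)$ such that $\|\phi_i(x)-x\|_2\to 0$ for all
$x\in M$, with each $T_{\phi_i}$ in the norm closed ideal of
$\langle M,N\rangle$ generated by the finite projections. The inclusion
is {\it rigid} if every net in $CP(M)$ that tends to the identity
pointwise in $\|\cdot\|_2$ does so uniformly on the unit ball of $N$. As
in ([P3]), an inclusion with both properties is called HT.

These notions were introduced in ([P1]) for general subalgebras, and were
used there to show that a separable II$_1$ factor has at most one HT
Cartan subalgebra, up to unitary conjugacy. In ([P3]) Popa obtained the
analogous result for subfactors, under the following assumption.

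\vskip .1in \noindent {\bf Definition} ([P3]). The inclusion $N\subset M$
is {\it torsion free} if each finite index subfactor $Q\subset N$ that is
irreducible in $N$ (that is, $Q'\cap N=\Bbb C$) is also irreducible in
$M$. When the inclusion is moreover HT, $N$ is called a {\it torsion free}
HT {\it core} of $M$.

\vskip .1in \noindent {\bf Example} ([P3]). For an irrational rotation
$\alpha$ and a non-amenable torsion free group
$\Gamma\subset SL(2,\Bbb Z)$, the factor $L_\alpha(\Bbb Z^2)$ is a torsion
free HT core of $L_\alpha(\Bbb Z^2)\rtimes\Gamma$. So is a property (T)
factor inside its crossed product by an aperiodic automorphism.

\vskip .1in
The purpose of this note is to give a simpler proof of the main theorem
of ([P3]). No separability is assumed.

\proclaim{Theorem (Popa)} Let $N_1$ and $N_2$ be torsion free
$\text{\rm HT}$ cores of a $\text{\rm II}_1$ factor $M$. Then
$uN_1u^*=N_2$ for some $u\in\Cal U(M)$.
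\endproclaim

The proof in ([P3]) has three stages. First, all of $L^2(M)$ is shown to
be spanned by $N_1$-$N_2$ bimodules that are {\it bifinite}, i.e., of
finite dimension on both sides. This uses an approximate multiplicativity
estimate for completely positive maps and a result on averaging compact
operators (1.1.2 and 1.3.2 in [P1]). Second, corners of $N_1$ and $N_2$
are compared in $\langle M,N_2\rangle$. The resulting intertwiner is
brought down to $M$ by an operator valued weight and then extended to a
unitary, which gives $uN_1u^*\subset N_2$. Third, a downward basic
construction turns this inclusion into an equality.

The later work known to us can replace the first stage by Popa's
intertwining theorem (2.1 and 2.3 in [P4]), together with an argument on
quasi-normalizers due to Vaes (3.5 in [V]). There are also conjugacy
criteria for regular subfactors, under other hypotheses on the groups
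involved (8.4 in [IPP], 4.1 in [VV], [I]).

Our proof needs none of these tools. It rests on two observations.

The main one is that the dimensions $l,r$ of a non-zero bifinite bimodule
satisfy $lr\geq 1$, while the problem is symmetric in $N_1,N_2$. We may
thus assume $r\geq l$, so that $r\geq 1$, and cut the bimodule to right
dimension exactly $1$. If the bimodule is irreducible, the generating
vector of the cut module is then an isometry of $M$, hence a unitary. This
forces $r=1$, and therefore $l=1$ too. So there is no partial isometry to
extend, and the third stage disappears.

The other is that one bifinite bimodule is enough, and that it can be
found by looking only at $\hat 1$. Two positive contractions that each
carry more than half of this vector cannot be orthogonal.

We do keep three ideas from earlier work. Applying torsion freeness to
the modulus of an intertwining vector comes from (Lemma 1 in [P3]). The
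averaging in Lemma 2 below is Christensen's ([Ch]), in the form used in
(Lemmas 3 and 4 in [P2]). Multiplying two operators so as to make two
traces finite at once comes from the proof of (3.5 in [V]).

Apart from general von Neumann algebra theory, we use only the following
basic facts on dimension and index (see [J]).

\vskip .05in
\item{(a)} The commutant of a II$_1$ factor $N$ on a non-zero left or
right Hilbert $N$-module is a type II factor. It has a normal faithful
semifinite trace whose value on a projection is the $N$-dimension of its
range, and this value is finite exactly for the finite projections. A
module of dimension $1$ is isomorphic to $L^2(N)$.

\item{(b)} Let $\Cal H\neq 0$ be an $N_1$-$N_2$ bimodule with finite left
and right dimensions $l,r$. The commutant $P$ of the right action is a
II$_1$ factor containing $N_1$, and $\dim_P\Cal H=1/r$. Thus
$[P:N_1]=\dim_{N_1}\Cal H/\dim_P\Cal H=lr$.

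\item{(c)} For II$_1$ factors $Q\subset P$ one has $[P:Q]\geq 1$, with
equality only if $Q=P$. For a non-zero projection $p\in Q$ one has
$[pPp:pQp]=[P:Q]$ and $(pQp)'\cap pPp=(Q'\cap P)p$.
\vskip .05in

Vectors of $L^2(M)$ are viewed as square summable operators affiliated
with $M$, and $J\xi=\xi^*$. The argument is split into two lemmas.
Torsion freeness enters only in the first, and the HT property only in
the second.

\proclaim{Lemma 1} Let $N_1,N_2\subset M$ be torsion free inclusions of
$\text{\rm II}_1$ factors. Every non-zero bifinite $N_1$-$N_2$
sub-bimodule $\Cal H\subset L^2(M)$ contains a unitary $v\in M$ such that
$N_1v=vN_2$.
\endproclaim
\noindent
{\it Proof}. By (b) and (c), the two dimensions of any non-zero
sub-bimodule of $\Cal H$ have product at least $1$, hence sum at least
$2$. Since dimensions are additive, the number of summands in an
orthogonal decomposition of $\Cal H$ is bounded. Passing to a summand, we
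may therefore assume that $\Cal H$ is irreducible.

Let $l,r$ be its left and right dimensions. Replacing
$(N_1,N_2,\Cal H,v)$ by $(N_2,N_1,J\Cal H,v^*)$ preserves the statement
and interchanges $l$ and $r$. So we may assume $r\geq l$. Then $r\geq 1$,
and there is a projection $p\in N_1$ with $\tau(p)=1/r$.

Let $P\supset N_1$ be as in (b). The normalized trace of $P$ restricts to
$\tau$ on $N_1$, so the right $N_2$-module $p\Cal H$ has dimension
$r\tau(p)=1$. Identify it with $L^2(N_2)$, and let $\xi\in p\Cal H$ be the
unit vector corresponding to $\hat 1$. This identifies the commutant $pPp$
of the right action with $N_2$, by a $*$-isomorphism $\theta$ satisfying
$$
x\xi=\xi\theta(x),\qquad x\in pPp.
$$
As $\Cal H$ is irreducible, $N_1'\cap P=\Bbb C$. By (b) and (c),
$Q=\theta(pN_1p)$ is an irreducible subfactor of $N_2$ of index $lr$.
Torsion freeness gives $Q'\cap M=\Bbb C$.

For $w\in\Cal U(pN_1p)$ we have
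$$
\theta(w)^*\xi^*\xi\,\theta(w)=\xi^*w^*w\xi=\xi^*\xi .
$$
Hence the spectral projections of $\xi^*\xi$ lie in $Q'\cap M=\Bbb C$.
Since $\|\xi\|_2=1$, it follows that $\xi^*\xi=1$. So $\xi$ is an isometry
in the finite factor $M$, that is, a unitary. Now $p\xi=\xi$ forces $p=1$,
so $r=1$ and $[N_2:Q]=lr\leq r^2=1$. Thus $Q=N_2$, and
$N_1\xi=\xi Q=\xi N_2$.
\hfill $\square$

\vskip .1in
For II$_1$ subfactors $N_1,N_2\subset M$, denote by $Tr_l$ and $Tr_r$ the
traces given by (a) on $N_1'\cap\Cal B(L^2(M))$ and on
$\langle M,N_2\rangle$, respectively. Both are defined on
$\Cal A=N_1'\cap\langle M,N_2\rangle$. The range of a projection
$e\in\Cal A$ is an $N_1$-$N_2$ bimodule, with left and right dimensions
$Tr_l(e)$ and $Tr_r(e)$.

\proclaim{Lemma 2} Suppose that $N_1\subset M$ is rigid and that $M$ has
property $\text{\rm H}$ relative to $N_2$. Then there is $a\in\Cal A$ with
$$
0\leq a\leq 1,\qquad Tr_r(a)<\infty,\qquad
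\langle a\hat 1,\hat 1\rangle\geq 3/4 .
$$
\endproclaim
\noindent
{\it Proof}. Apply rigidity to the net given by property H. Some member
$\phi$ of the net satisfies $\|\phi(w)-w\|_2\leq 1/4$ for all
$w\in\Cal U(N_1)$. The operator $T_\phi$ is a norm limit of elements of
$\langle M,N_2\rangle$ with finite range projection, so
$\|(1-f)T_\phi\|\leq 1/4$ for some projection $f\in\langle M,N_2\rangle$
with $Tr_r(f)<\infty$. For $w\in\Cal U(N_1)$ we get
$$
\|(1-f)\hat w\|_2\leq\|w-\phi(w)\|_2+\|(1-f)T_\phi\hat w\|_2\leq 1/2,
$$
and therefore $\langle w^*fw\hat 1,\hat 1\rangle=\|f\hat w\|_2^2\geq 3/4$.

Let $K$ be the weakly closed convex hull of
$\{w^*fw\mid w\in\Cal U(N_1)\}$. Every $a\in K$ satisfies $0\leq a\leq 1$
and $\langle a\hat 1,\hat 1\rangle\geq 3/4$, and also
$Tr_r(a)\leq Tr_r(f)$ by lower semicontinuity. On the weakly compact set
$K$, the function $a\mapsto Tr_r(a^*a)$ is finite, lower semicontinuous
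and strictly convex, so it has a unique minimizer $a$. Conjugation by
$\Cal U(N_1)$ preserves both $K$ and this function, so it fixes $a$. Thus
$a\in\Cal A$.
\hfill $\square$

\vskip .1in
\noindent
{\it Proof of the Theorem}. Take $a$ as in Lemma 2. Applying the same
lemma to the pair $(N_2,N_1)$ and conjugating by $J$, we get $b\in\Cal A$
with $0\leq b\leq 1$, $Tr_l(b)<\infty$ and
$\langle b\hat 1,\hat 1\rangle\geq 3/4$. If $ab$ were $0$ we would have
$a+b\leq 1$, whereas $\langle(a+b)\hat 1,\hat 1\rangle\geq 3/2$. So
$c=(ab)(ab)^*$ is a non-zero positive element of $\Cal A$.

The trace class operators for each trace form an ideal, so $Tr_l(c)$ and
$Tr_r(c)$ are both finite. For small $t>0$, the spectral projection
$e=\chi_{[t,1]}(c)\in\Cal A$ is non-zero, and $e\leq c/t$. Hence $eL^2(M)$
is a non-zero bifinite bimodule. Lemma 1 gives a unitary $v\in M$ with
$N_1v=vN_2$, and we take $u=v^*$.
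\hfill $\square$

\vskip .1in
Since Lemma 1 finds the unitary inside the given bimodule, it also says
something about torsion freeness when $N_1=N_2=N$. Write $\Cal N_M(N)$ for
the group of unitaries of $M$ normalizing $N$, and $q\Cal N_M(N)$ for the
set of $x\in M$ that generate a bifinite $N$-$N$ sub-bimodule of $L^2(M)$.
The equality below appears as a hypothesis in part $1^\circ$ of the
Proposition in ([P3]). For torsion free inclusions it is automatic.

\proclaim{Proposition} If $N\subset M$ is a torsion free inclusion of
$\text{\rm II}_1$ factors, then $q\Cal N_M(N)''=\Cal N_M(N)''$.
\endproclaim
\noindent
{\it Proof}. Let $\Cal H$ be the bimodule generated by some
$x\in q\Cal N_M(N)$. The closed span $\Cal H_0$ of
$\Cal H\cap\Cal N_M(N)$ is a sub-bimodule, being stable under
multiplication by $\Cal U(N)$ on either side. The bifinite bimodule
$\Cal H\ominus\Cal H_0$ contains no element of $\Cal N_M(N)$, so it is
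zero by Lemma 1. Hence $x\in M\cap L^2(\Cal N_M(N)'')=\Cal N_M(N)''$. The
reverse inclusion is clear.
\hfill $\square$

\vskip .1in
\noindent
{\bf Remarks. 1}$^\circ$. If $M$ has property H relative to $N$, then
$q\Cal N_M(N)''=M$ by (3.4 in [P1]). So the Proposition shows that every
torsion free HT core is regular. Neither fact was used in proving the
Theorem.

{\bf 2}$^\circ$. Torsion freeness is applied just once, to the core over
which the bimodule has the larger dimension. It must still be assumed for
both. Indeed, let $M$ have property (T), let $N_2=M$, and let $N_1$ be a
proper subfactor of finite index. Both inclusions are HT and
$N_2\subset M$ is torsion free, but $N_1$ and $N_2$ are not conjugate.

\head References\endhead

\noindent Statement numbers refer to the arXiv versions, where these exist.
\vskip .05in

\item{[Ch]} E. Christensen: {\it Subalgebras of a finite algebra},
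Math. Ann. {\bf 243} (1979), 17-29.

\item{[IPP]} A. Ioana, J. Peterson, S. Popa: {\it Amalgamated free
products of weakly rigid factors and calculation of their symmetry
groups}, Acta Math. {\bf 200} (2008), 85-153, math.OA/0505589.

\item{[I]} Y. Isono: {\it Unitary conjugacy for type} III {\it subfactors
and} W$^*$-{\it superrigidity}, arXiv:1902.01049.

\item{[J]} V.F.R. Jones: {\it Index for subfactors}, Invent. Math.
{\bf 72} (1983), 1-25.

\item{[P1]} S. Popa: {\it On a class of type} II$_1$ {\it factors with
Betti numbers invariants}, Ann. of Math. {\bf 163} (2006), 809-899,
math.OA/0209130.

\item{[P2]} S. Popa: {\it On the fundamental group of type} II$_1$
{\it factors}, math.OA/0210467.

\item{[P3]} S. Popa: {\it A unique decomposition result for} HT
{\it factors with torsion free core}, J. Funct. Anal. {\bf 242} (2007),
519-525, math.OA/0401138.

\item{[P4]} S. Popa: {\it Strong rigidity of} II$_1$ {\it factors arising
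from malleable actions of $w$-rigid groups}, I, Invent. Math. {\bf 165}
(2006), 369-408, math.OA/0305306.

\item{[V]} S. Vaes: {\it Factors of type} II$_1$ {\it without non-trivial
finite index subfactors}, math.OA/0610231.

\item{[VV]} S. Vaes, P. Verraedt: {\it Classification of type} III
{\it Bernoulli crossed products}, arXiv:1408.6414.

\enddocument
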